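\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem*{Conj*}{Lefschetz standard conjecture $B(X)$}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\Kur}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Teich}{Teich}

\title[The Lefschetz standard conjectures for generalized Kummers]
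{The Lefschetz standard conjectures for generalized Kummer type in certain
degrees, without hyperholomorphic sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a projective irreducible holomorphic symplectic manifold of
generalized Kummer deformation type and dimension $2n$, and let $j$ be the least
prime factor of $n+1$. We give a short proof of Foster's theorem that $Y$
satisfies the Lefschetz standard conjecture in degrees $<2(n+1)(j-1)/j$. We start
from one vector bundle on the square of a generalized Kummer variety. Mukai's
Fourier transform shows that its projectivization deforms along infinitely many
hypersurfaces of the Kuranishi space, and therefore over an open subset. Its
characteristic classes then produce the cohomology of $Y$, in the stated degrees,
from that of a surface and a threefold.
\end{abstract}

\maketitle

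\section{Introduction}

\subsection{Overview}
Consider a smooth complex projective variety $X$ of dimension $d$, and write $L$
for multiplication by an ample class. For $k\le d$ the map
$L^{d-k}\colon H^k(X,\mathbb{Q})\to H^{2d-k}(X,\mathbb{Q})$ is bijective, and
Grothendieck \cite{Gr} predicted that its inverse is algebraic.

\begin{Conj*}
For every $k\le d$, the inverse of $L^{d-k}$ is induced by an algebraic cycle of
codimension $k$ on $X\times X$ with rational coefficients.
\end{Conj*}

We call the assertion for a single $k$ the Lefschetz standard conjecture (LSC)
\emph{in degree $k$}. This article gives a new proof of the following theorem.

\begin{Th}[Foster {\cite[Theorem 1]{Fo1}}]\label{main}
Let $Y$ be a $2n$-dimensional projective irreducible holomorphic symplectic
manifold (IHSM) deformation equivalent to a generalized Kummer variety, and let
$j$ be the least prime factor of $n+1$. Then $Y$ satisfies the LSC in every degree
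$k<2(n+1)(j-1)/j$.
\end{Th}

In the middle degree the required cycle is the diagonal, so we obtain:

\begin{Cor}
If $n+1$ is prime, then $B(Y)$ holds. If $n+1$ is even, then $Y$ satisfies the LSC
in degrees $<n+1$.
\end{Cor}

Charles and Markman \cite{CM} proved $B(X)$ for IHSMs of $K3^{[n]}$-type using a
relative extension sheaf on the square of a moduli space of sheaves, which Markman
had deformed in \cite{Ma2}. Foster \cite{Fo1} adapted their method to Abelian
surfaces. His cycles come from \cite[Theorem 13.3]{Ma3}, which rests on Markman's
computation of the monodromy, on a slope-stability result, and on Verbitsky's
theory of hyperholomorphic reflexive sheaves \cite{Ve}. Foster first proves the
LSC for deformations of the moduli space, then restricts to $Y$, and finally
obtains the range of degrees from an equivariant decomposition theorem.

A second method, introduced by Markman \cite{Ma4}, deforms the kernel of a derived
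equivalence between IHSMs and applies Taelman's theorem \cite{Ta} on the
Looijenga--Lunts--Verbitsky algebra. Foster \cite{Fo2} used it to prove $B(Y)$ for
even $n$, deforming the kernel by means of semiregularity, slope-stability and
twistor lines. Together with the stable kernels of Donovan, Wang and Zhang
\cite{DWZ}, his criterion gives $B(Y)$ for all $n$; see
\cite[Proposition 4.3]{WW}. That statement is stronger than Theorem \ref{main},
and we do not recover it. For the Hodge conjecture on these varieties, see
\cite{FF,WW}.

Our proof keeps the extension sheaf and the characteristic class $\kappa$ of the
first method. It uses no hyperholomorphic sheaves, slope-stability,
semiregularity, derived equivalences of IHSMs, or computation of the monodromy
representation. We work with a vector bundle $E$ on $K\times K$, where $K$ is the
generalized Kummer variety of an Abelian surface $A$. There are two steps.

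First we deform $\PP(E)$. Twisting ideal sheaves by a sufficiently ample line
bundle and applying the Fourier transform turns $K$ into a family of simple vector
bundles on the dual surface. Their projectivizations follow every deformation of
that surface, so $\PP(E)$ deforms along a hypersurface of the five-dimensional
Kuranishi space of $K$. \emph{The hypersurface depends on the line bundle, but $E$
does not.} Hence $\PP(E)$ deforms along infinitely many hypersurfaces, and this
forces it to deform over an open set. Every component of the moduli space of
polarized deformations of $K$ meets that open set, so $\kappa(E)$ becomes
algebraic on $Y\times Y$.

Second, we show that $\kappa(E)$ sends classes supported on a threefold
$W\subset Y$ to ring generators for the degrees in question. The even generators
already come from a surface. This proves $B(W)$, and the theorem follows.

To our knowledge these two arguments are new. Besides classical deformation
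theory, Mukai's Fourier transform and Kleiman's formalism, we quote three results:
the generators of the cohomology of a Hilbert scheme, the Betti numbers of Hilbert
schemes and generalized Kummer varieties, and the density theorem of Anan'in and
Verbitsky. They are stated in Section \ref{background}. The first step occupies
Section \ref{correspondence}, and the second Section \ref{results}.

\section{Conventions}

\begin{enumerate}
\item \textbf{Cohomology.} Singular cohomology has rational coefficients unless
others are indicated. The component of a class $x$ in $H^k$ is $[x]_k$. A class
$\gamma\in H^*(X\times X')$ acts by $\gamma_*(u)=p_{2*}(p_1^*u\cup\gamma)$.

\item \textbf{The degree bound.} The LSC is known for surfaces, so we assume
$n\ge2$. We put $m=n+1$ and $k_0=2m(j-1)/j$. Then $k_0\ge4$, since $k_0=4$ for
$m=3$ and $k_0\ge m$ in general.

\item \textbf{Generalized Kummer varieties.} We fix an Abelian surface $A$ with
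dual $\hA$. The fiber over $0$ of the summation map $A^{[m]}\to A$ is denoted by
$K$, and $\cI$ is the universal ideal sheaf on $A\times K$. The variety $K$ is
simply connected, with $b_2(K)=7$ and $b_3(K)=8$ \cite{Be,Go}. We write
$w=\ch(I_Z)=1-m[\mathrm{pt}]\in H^*(A)$ for $Z\in K$.

\item \textbf{Kuranishi spaces.} $\Kur(X)$ is a small representative of the
Kuranishi space of a compact complex manifold $X$. We identify the cohomology of
its fibers $X_t$ with $H^*(X)$. The spaces $\Kur(\hA)$ and $\Kur(K)$ are smooth
and universal, of dimensions $4$ and $5$. The period map
$t\mapsto H^{2,0}(X_t)$ is an immersion for $\hA$, and it identifies $\Kur(K)$
with an open subset of a smooth quadric in $\PP(H^2(K,\CC))$ \cite{Be}. Since
$H^0(T_K)=H^1(\cO_K)=0$, the K\"unneth formula gives
\[
\Kur(\hA\times K)=\Kur(\hA)\times\Kur(K),\qquad
\Kur(K\times K)=\Kur(K)\times\Kur(K).
\]
\end{enumerate}

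\section{Background and preliminary results}\label{background}

\subsection{Generators for the cohomology}
Define $\mu\colon H^*(A)\to H^*(K)$ by $\mu=\ch(\cI)_*$. It preserves parity.
The universal subscheme has codimension two, so
\begin{equation}\label{mu0}
[\mu(x)]_0=\int_A xw,\qquad \mu([\mathrm{pt}])\in 1+H^{\ge4}(K).
\end{equation}

By a theorem of Li, Qin and Wang \cite[Theorem 1.2]{LQW} (see also \cite{Ma1}),
the ring $H^*(A^{[m]})$ is generated by the homogeneous components of the classes
$\ch(\cO_{\mathcal Z})_*(x)$, where $x\in H^*(A)$ and
$\mathcal Z\subset A\times A^{[m]}$ is the universal subscheme. We also need two
formulas for Betti numbers \cite{Go,GS}:
\begin{equation}\label{betti}
b_k(A^{[m]})=\sum_\nu b_{k-2(m-|\nu|)}(A^{(\nu)}),\qquad
b_k(A\times K)=\sum_\nu d(\nu)^4\,b_{k-2(m-|\nu|)}(A^{(\nu)}).
\end{equation}
Here $\nu$ runs over the partitions of $m$, $|\nu|$ is the number of parts, and
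$d(\nu)$ is their greatest common divisor. If $\nu$ has $\nu_i$ parts equal to
$i$, then $A^{(\nu)}=\prod_i\mathrm{Sym}^{\nu_i}A$.

\begin{Lem}\label{generators}
\leavevmode
\begin{enumerate}
\item The subalgebra of $H^*(K)$ generated by the homogeneous components of the
classes $\mu(x)$ contains $H^k(K)$ for all $k<k_0$.
\item The truncation $\mu_{\le3}\colon H^*(A)\to H^{\le3}(K)$ of $\mu$ is
bijective.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) If $d(\nu)>1$, then every part of $\nu$ is at least $j$, because $d(\nu)$
divides $m$. Thus $|\nu|\le m/j$ and $2(m-|\nu|)\ge k_0$. The two sums in
\eqref{betti} therefore agree for $k<k_0$. Pullback along the finite covering
$A\times K\to A^{[m]}$, $(a,Z)\mapsto Z+a$, is injective, hence bijective in these
degrees. Restricting to $\{0\}\times K$, we see that $H^k(A^{[m]})\to H^k(K)$ is
surjective for $k<k_0$. Now apply the theorem of Li, Qin and Wang.

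(2) We have $k_0\ge4$ and $H^1(K)=0$. So by (1) the maps $x\mapsto[\mu(x)]_2$ on
$H^{ev}(A)$ and $x\mapsto[\mu(x)]_3$ on $H^{odd}(A)$ are surjective. Also
$\mu_{\le3}([\mathrm{pt}])=1$. Hence $\mu_{\le3}$ is surjective, and both spaces
have dimension $16=1+7+8$.
\end{proof}

\subsection{Projective bundles and the $\kappa$-classes}\label{projective}
For a vector bundle $F$ of rank $r$ on a compact complex manifold $X$, put
$\kappa(F)=\ch(F)e^{-c_1(F)/r}$, following \cite{Ma2}. Its component in
$H^{2i}(X)$ is $\kappa_i(F)$; note that $\kappa_1(F)=0$. For any holomorphic
$\PP^{r-1}$-bundle $\pi\colon P\to X$, put
\[
\kappa(P)=\pi_*\bigl(\tau^{r-1}e^{-\tau}(1+\ch T_\pi)\bigr),
\qquad \tau=c_1(T_\pi)/r .
\]
The Euler sequence shows that $\kappa(\PP(F))=\kappa(F)$. The formula shows that
$\kappa(P)$ is locally constant in families. If $X$ is K\"ahler, so is $P$, and
$\kappa_i(P)$ has type $(i,i)$. If $X$ is projective, so is $P$, and $\kappa(P)$
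is algebraic.

We use two standard facts about deformations of $P=\PP(F)$.

\begin{enumerate}
\item[(D1)] Every small deformation of the manifold $P$ is a projective bundle
over a deformation of $X$, and this defines a holomorphic map
$\Kur(P)\to\Kur(X)$. Indeed, $\pi$ deforms with $P$ because $R\pi_*\cO_P=\cO_X$
\cite[Proposition 11.4]{KM}, and $\PP^{r-1}$ is rigid.

\item[(D2)] Let $\Lambda'\to\Lambda$ be a surjection of local Artin
$\CC$-algebras with one-dimensional kernel, and let $P_\Lambda\to X_\Lambda$ be a
deformation of $P\to X$. The obstruction to extending $P_\Lambda$ over a given
lifting $X_{\Lambda'}$ lies in $H^2(X,\cEnd_0F)$, where $\cEnd_0$ denotes
trace-free endomorphisms. Changing the lifting by $\xi\in H^1(X,T_X)$ changes the
obstruction by $\pm\,\xi\lrcorner\at_0(F)$, where $\at_0(F)$ is the trace-free
part of the Atiyah class. To see this, lift the $\mathrm{PGL}_r$-valued transition
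functions $g_{ab}$. The obstruction is their failure to form a cocycle, and
regluing $X_{\Lambda'}$ by vector fields $\xi_{ab}$ changes it by
$\pm\,\xi_{ab}\lrcorner(dg_{bc}\,g_{bc}^{-1})$.
\end{enumerate}

\subsection{Polarized deformations}
Let $Y$ be an IHSM with an ample class $\eta$. In the Teichm\"uller space of $Y$,
consider the complex structures of IHSM type for which $\eta$ is ample, and let
$\Teich^\eta$ be the connected component of this locus containing $Y$. It is a
complex manifold, covered by balls which carry smooth projective families, namely
the polarized Kuranishi families. All its members have the same underlying smooth
manifold. The following is a consequence of the global Torelli theorem and the
arithmeticity of monodromy, valid for every deformation type.

\begin{Th}[Anan'in--Verbitsky {\cite[Theorem 1.7]{AV}}]\label{density}
Assume $b_2(Y)>3$, and let $X$ be an IHSM deformation equivalent to $Y$. The
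points $t\in\Kur(X)$ for which $X_t$ is isomorphic to a member of $\Teich^\eta$
are dense in $\Kur(X)$.
\end{Th}

\subsection{A criterion for the Lefschetz standard conjecture}
We recall three facts from \cite{Kl}. The conjecture $B(S)$ holds if
$\dim S\le2$. It is stable under products. If it holds, then the operator $*$
attached to the Lefschetz decomposition of $H^*(S)$ is algebraic. In that case, by
the Hodge--Riemann relations, each $H^p(S)$ has a polarization
$(u,v)\mapsto\int_Su\cup s(v)$ with $s=\pm*$ algebraic.

\begin{Def}
A cohomology class on a smooth projective variety $X$ is \emph{covered} if it is a
finite sum of classes $\gamma_*(u)$, where $S$ is a smooth projective variety
satisfying $B(S)$, $u\in H^*(S)$, and $\gamma\in H^*(S\times X)$ is algebraic.
\end{Def}

Algebraic correspondences send covered classes to covered classes. The covered
classes form a graded subalgebra of $H^*(X)$, since
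$\gamma_*(u)\cup\gamma'_*(u')$ is the image of $u\otimes u'$ under the algebraic
class $p_{13}^*\gamma\cup p_{23}^*\gamma'$ on $(S\times S')\times X$. The next
lemma is well known; compare \cite{Kl,Ar,Ch}.

\begin{Lem}\label{criterion}
Let $k\le d=\dim X$. If every class in $H^k(X)$ is covered, then $X$ satisfies the
LSC in degree $k$.
\end{Lem}

\begin{proof}
Choose finitely many algebraic maps $f_i\colon H^{p_i}(S_i)\to H^k(X)$ whose images
span $H^k(X)$, where $B(S_i)$ holds. Their transposes
$f_i^t\colon H^{2d-k}(X)\to H^{2\dim S_i-p_i}(S_i)$ are algebraic and have no
common kernel. Choose $s_i$ as above on the target of $f_i^t$, and put
\[
\theta=\sum_if_i\,s_i\,f_i^t\colon H^{2d-k}(X)\longrightarrow H^k(X).
\]
The form $\int_Xx\cup\theta(y)=\sum_i\int_{S_i}f_i^t(x)\cup s_if_i^t(y)$ is the
restriction of a polarization to a Hodge substructure. It is therefore
nondegenerate, and $\theta$ is bijective. By the Cayley--Hamilton theorem, the
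inverse of the automorphism $\theta L^{d-k}$ of $H^k(X)$ is a rational polynomial
in $\theta L^{d-k}$. Hence $(L^{d-k})^{-1}=(\theta L^{d-k})^{-1}\theta$ is
algebraic.
\end{proof}

\section{An algebraic correspondence on deformations of the generalized Kummer
variety}\label{correspondence}

Fix a torsion point $a\in A$ with $ma\ne0$, and let $t_a$ be the translation by
$a$. For $Z,Z'\in K$, the subschemes $Z$ and $Z'-a$ have different sums, so they
are distinct. Thus $\Hom(I_Z,t_a^*I_{Z'})=0$, and
$\Ext^2(I_Z,t_a^*I_{Z'})=0$ by Serre duality. It follows that
\begin{equation}\label{E}
E=R\pi_{13*}R\cHom(\cI_{12},t_a^*\cI_{23})[1]
\end{equation}
is a vector bundle of rank $2m$ on $K\times K$. Here $\pi_{13}$ is the projection
$K\times A\times K\to K\times K$, and subscripts denote pullback from the
indicated factors. The bundle $E$ is the restriction of Markman's sheaf
\cite{Ma3} to a product of two distinct Albanese fibers. In this section we prove:

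\begin{Th}\label{algebraic}
Let $Y$ be a projective IHSM deformation equivalent to $K$. There is an
orientation-preserving diffeomorphism between $K$ and $Y$ under which $\kappa(E)$
becomes an algebraic class on $Y\times Y$.
\end{Th}

This statement can also be extracted from \cite[Theorem 13.3]{Ma3}. The proof
below is independent of that work.

\subsection{Deformations along hypersurfaces}
Choose an ample line bundle $H$ on $A$ with $t_a^*H\cong H$. By the theorem of the
square, any ample line bundle raised to the order of $a$ will do. Put $h=c_1(H)$.
By \eqref{mu0} and Lemma \ref{generators}(2), the map $z\mapsto[\mu(z)]_2$ is an
isomorphism from $\{z\in H^{ev}(A):\int_Azw=0\}$ onto $H^2(K)$. So for each
integer $l>0$,
\[
\Pi_l=\Bigl\{[\mu(z)]_2\ :\ z\in H^{ev}(A),\ \int_Azw=\int_Aze^{-lh}=0\Bigr\}
\]
is a hyperplane in $H^2(K)$, and it determines the plane spanned by $w$ and
$e^{-lh}$. Any three of the classes $e^{-lh}$ are linearly independent, so
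\emph{no hyperplane occurs for more than two values of $l$}. Let
$Q_l\subset\Kur(K)$ be the hypersurface of points whose period lies in
$\Pi_l\otimes\CC$.

\begin{Prop}\label{hypersurface}
For every sufficiently large $l$, there are a four-dimensional ball $D$ and a
holomorphic immersion $g_l\colon(D,0)\to(\Kur(K),0)$ with image in $Q_l$ such that
$\PP(E)$ extends to a projective bundle on $\cY\times_D\cY$. Here $\cY\to D$ is
the pullback of the Kuranishi family by $g_l$.
\end{Prop}

\begin{proof}
Let $\Phi\colon D^b(A)\to D^b(\hA)$ be the Fourier transform. It is an
equivalence, also relative to a base \cite{Mu1,Mu3}. Let $M=A^{[m]}\times\hA$ be
the moduli space of the sheaves $F=I_Z\otimes N$, where $Z\in A^{[m]}$ and
$N\in\mathrm{Pic}^0(A)$. Its tangent space at $F$ is $\Ext^1(F,F)$ \cite{Mu2}.
Take $l$ so large that $F\otimes H^l$ has no higher cohomology for any $F\in M$.
The transforms $\Phi(F\otimes H^l)$ then form a family of vector bundles on $\hA$
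parametrized by $M$. Let $V=\Phi(\cI\otimes H^l)$ be the corresponding bundle on
$\hA\times K$, and let $r$ be its rank.

\medskip\noindent
\textbf{Step 1:} \emph{$\PP(V)$ follows every deformation of $\hA$.}
Let $q\colon\hA\times K\to K$ be the projection. Since $\Phi$ preserves $\Ext$
groups, the restrictions of $V$ to the fibers of $q$ are simple. By Serre duality,
$R^iq_*\cEnd_0V=0$ for $i\ne1$. Therefore
\begin{equation}\label{leray}
H^2(\hA\times K,\cEnd_0V)=H^1(K,R^1q_*\cEnd_0V).
\end{equation}
Again because $\Phi$ preserves $\Ext$ groups, the Kodaira--Spencer map of the
family over $M$ gives an isomorphism $T_M|_K\cong R^1q_*\cEnd V$. The normal
bundle of $K$ in $M$ is trivial, as $K$ is a fiber of the submersion
$M\to A\times\hA$. Since $H^1(\cO_K)=0$, the map $H^1(T_K)\to H^1(T_M|_K)$ is
surjective. Hence $H^1(T_K)$ surjects onto the direct summand \eqref{leray} of
$H^1(R^1q_*\cEnd V)$. The Kodaira--Spencer map is contraction with the Atiyah
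class \cite[Section 10.1]{HL}, so up to sign this surjection is
\begin{equation}\label{surjection}
H^1(K,T_K)\longrightarrow H^2(\hA\times K,\cEnd_0V),\qquad
\xi\longmapsto\xi\lrcorner\at_0(V).
\end{equation}

Now let $\Lambda'\to\Lambda$ be as in (D2). Suppose we are given a deformation of
$\PP(V)$ over $\hA_\Lambda\times_\Lambda K_\Lambda$ and a lifting
$\hA_{\Lambda'}$. A lifting $K_{\Lambda'}$ exists because $\Kur(K)$ is smooth. By
(D2) and \eqref{surjection}, we can change it so that the obstruction vanishes.
Thus $\Kur(\PP(V))\to\Kur(\hA)$ is smooth at the origin, and it has a section
through the origin over a ball $D\subset\Kur(\hA)$. We obtain a family of tori
$\cT\to D$, a map $g_l\colon D\to\Kur(K)$ with pulled back family $\cY\to D$, and
a projective bundle $\mathcal P$ on $\cT\times_D\cY$ extending $\PP(V)$.

\medskip\noindent
\textbf{Step 2:} \emph{$g_l$ is an immersion with image in $Q_l$.}
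Consider $\varphi=\kappa_2(V)_*\colon H^2(\hA)\to H^2(K)$. Write
$c_1(V)/r=b+c$ with $b\in H^2(\hA)$ and $c\in H^2(K)$. Let $y\mapsto\widehat y$ be
the map induced by the Chern character of the Poincar\'e bundle. It sends
$H^i(\hA)$ isomorphically onto $H^{4-i}(A)$. For $y\in H^2(\hA)$, the
Grothendieck--Riemann--Roch theorem gives
\[
\kappa(V)_*(y)=e^{-c}\mu(z),\qquad\text{where }
z=e^{lh}\bigl(\widehat y-\widehat{yb}\,\bigr).
\]
The class $ze^{-lh}$ lies in $H^2(A)\oplus H^0(A)$, so $\int_Aze^{-lh}=0$.
Moreover $\int_Azw=[\mu(z)]_0=\kappa_1(V)_*(y)=0$. Hence
$\varphi(y)=[\mu(z)]_2\in\Pi_l$. The map $y\mapsto z$ is injective, and so
$\varphi$ is injective.

For $t\in D$, the class $\kappa_2(V)=\kappa_2(\mathcal P_t)$ has type $(2,2)$ on
$\cT_t\times\cY_t$. Thus $\varphi$ maps the line $H^{2,0}(\cT_t)$ onto the line
$H^{2,0}(\cY_t)$. In other words, $g_l$ is the period map of $\cT\to D$ followed
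by the linear embedding $\PP(\varphi)$. This proves the claim.

\medskip\noindent
\textbf{Step 3:} \emph{$\PP(E)$ extends over $\cY\times_D\cY$.}
We have $\Phi\circ t_a^*\cong\Phi(-)\otimes N$, where $N$ is the torsion line
bundle on $\hA$ corresponding to $-a$ \cite{Mu1}. Since $t_a^*H\cong H$ and $\Phi$
is an equivalence relative to $K\times K$, formula \eqref{E} becomes
\begin{equation}\label{EV}
E\cong R\pi_{13*}(V_{12}^\vee\otimes V_{23}\otimes N)[1],
\end{equation}
where the pushforward is now from $K\times\hA\times K$. We extend the right-hand
side over $D$.

The bundle $N$ is given by a character of $\pi_1(\hA)=\pi_1(\cT)$, so it extends
to a line bundle $\mathcal N$ on $\cT$. Let $G\subset\CC^*$ be the group of $r$th
roots of unity. As $D$ is contractible and $K$ is simply connected, the
obstruction to lifting the structure group of $\mathcal P$ to $\mathrm{SL}_r$ lies
in
\[
H^2(\cT\times_D\cY,G)=H^2(\cT,G)\oplus H^2(\cY,G).
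\]
Represent its components by \v Cech cocycles $\alpha$ on $\cT$ and $\beta$ on
$\cY$. Then $\mathcal P=\PP(\cV)$ for an $\alpha\boxtimes\beta$-twisted vector
bundle $\cV$ (see \cite[Chapter 1]{Ca} for twisted sheaves). On
$\cY\times_D\cT\times_D\cY$, put
\[
\cW=\cV_{12}^\vee\otimes\cV_{23}\otimes\mathcal N .
\]
The cocycle $\alpha$ cancels, so $\cW$ is twisted by the pullback of
$\beta^{-1}\boxtimes\beta$. Its direct images $R^i\pi_{13*}\cW$ are therefore
defined, as twisted coherent sheaves on $\cY\times_D\cY$.

Over $0\in D$ we have $\cV_0=V\otimes\lambda$ for a twisted line bundle $\lambda$.
Let $\lambda_{\hA}$ and $\lambda_K$ be its restrictions to the two slices through
a point of $\hA\times K$. Then
$\lambda\otimes(\lambda_{\hA}\boxtimes\lambda_K)^{-1}$ is an ordinary line bundle
which is trivial on both slices, and it is trivial because $H^1(\cO_K)=0$. So
\eqref{EV} gives
\[
R\pi_{13*}\cW_0[1]\cong E\otimes(\lambda_K^{-1}\boxtimes\lambda_K).
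\]
By semicontinuity and the compactness of $K\times K$, we may shrink $D$ so that
$\cW$ has cohomology only in degree one on every fiber of $\pi_{13}$. Then
$R^1\pi_{13*}\cW$ is locally free and commutes with base change. Its
projectivization extends $\PP(E)$.
\end{proof}

\subsection{From hypersurfaces to all projective deformations}

\begin{Prop}\label{open}
There is a nonempty open subset $\Omega\subset\Kur(K)$ such that, for each
$t\in\Omega$, the class $\kappa(E)$ is the $\kappa$-class of a projective bundle
on $K_t\times K_t$.
\end{Prop}

\begin{proof}
Take the preimage of the diagonal under the map
$\Kur(\PP(E))\to\Kur(K)\times\Kur(K)$ of (D1). Let $R$ be its connected component
through the origin, with the reduced structure, and let $f\colon R\to\Kur(K)$ be
the induced map. Since $\kappa$ is locally constant in families, it suffices to
show that $f(R)$ contains a nonempty open set. By Proposition \ref{hypersurface}
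and versality, for every large $l$ we have $g_l=f\circ\sigma_l$ for some
holomorphic map $\sigma_l\colon(D_l,0)\to(R,0)$ from a small four-dimensional
ball.

Stratify $R$ by the connected components of the smooth loci of
$R\supset\mathrm{Sing}\,R\supset\mathrm{Sing}\,\mathrm{Sing}\,R\supset\cdots$.
Some neighborhood of $0$ meets only finitely many strata, and we shrink each $D_l$
so that it maps into this neighborhood. Considering the last member of the chain
which contains $\sigma_l(D_l)$, we see that $\sigma_l$ maps a nonempty open set
$U_l\subset D_l$ into a single stratum. One stratum $\Sigma$ then occurs for
infinitely many $l$. If $f|_\Sigma$ has rank $5$ at some point, we are done.

Suppose instead that its rank is everywhere at most $4$. Let $l$ be one of the
indices belonging to $\Sigma$, and let $u\in U_l$. Since $g_l$ is an immersion,
$f|_\Sigma$ has rank exactly $4$ at $\sigma_l(u)$, and hence near it. By the
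constant rank theorem, $f$ maps a neighborhood of $\sigma_l(u)$ in $\Sigma$ onto a
four-dimensional submanifold. Near $g_l(u)$, this submanifold coincides with the
image under $g_l$ of a neighborhood of $u$, which lies in $Q_l$. So the equation
of $Q_l$, pulled back by $f$, vanishes on a nonempty open subset of the connected
manifold $\Sigma$. Therefore $f(\Sigma)\subset Q_l$.

Apply this to two indices $l,l'$ belonging to $\Sigma$ with $\Pi_l\ne\Pi_{l'}$.
The intersection $Q_l\cap Q_{l'}$ has dimension at most $3$, since a smooth
five-dimensional quadric contains no $\PP^4$. It contains $f(\Sigma)$, although
$f|_\Sigma$ has rank $4$ somewhere. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algebraic}]
Choose an ample class $\eta$ on $Y$. By Theorem \ref{density}, some member $Y_s$ of
$\Teich^\eta$ is isomorphic to $K_t$ for some $t\in\Omega$. This identifies the
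oriented smooth manifolds underlying $K$ and $Y$, and we regard $\kappa(E)$ as a
class on $Y\times Y$. Let $C\subset\Teich^\eta$ be the locus where it is
algebraic.

The Kuranishi family of $K$ is complete at $t$. So every member of $\Teich^\eta$
near $s$ is isomorphic to a fiber over $\Omega$, compatibly with our
identification of cohomology. These members are projective, so $C$ contains a
neighborhood of $s$ by Proposition \ref{open} and Subsection \ref{projective}.

Over a ball carrying a smooth projective family, the locus where a given class is
algebraic is a countable union of closed analytic subsets. This is because the
relative Hilbert scheme has countably many components, each proper over the ball.
By Baire's theorem, $C$ contains each such ball in which it has an interior point.
Since $\Teich^\eta$ is connected, $C=\Teich^\eta$. In particular $C$ contains $Y$.
\end{proof}

\section{The main results}\label{results}

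\subsection{The image of the correspondence}

\begin{Prop}\label{image}
Let $\mathcal R\subset H^*(K)$ be the subalgebra generated by the classes
$\kappa_i(E)_*(y)$, where $i\ge0$ and $y\in H^*(K)$ is homogeneous of degree at
least $4n-3$. Then $\mathcal R$ contains $H^k(K)$ for all $k<k_0$.
\end{Prop}

\begin{proof}
Let $J=H^{\ge4n-3}(K)$. Let $\rho\colon H^*(K)\to H^*(A)$ and
$\mu'\colon H^*(A)\to H^*(K)$ be the two maps induced by the class
$\ch(\cI)^\vee=\sum_i(-1)^i\ch_i(\cI)$. Over $\CC$, the map $\mu'$ is obtained
from $\mu$ by conjugating with the operators that multiply $H^p$ by
$(\sqrt{-1})^p$. So its truncation $\mu'_{\le3}$ is bijective, by Lemma
\ref{generators}(2). Up to signs, $\rho|_J$ is the Poincar\'e dual of
$\mu'_{\le3}$. Hence $\rho(J)=H^*(A)$.

Translations of $A$ act trivially on cohomology, so the
Grothendieck--Riemann--Roch theorem applied to \eqref{E} gives
$\ch(E)_*=-\mu\circ\rho$. Write $c_1(E)/2m=p_1^*\delta'+p_2^*\delta$ with
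$\delta,\delta'\in H^2(K)$. Since $J$ is an ideal, $e^{-\delta'}J=J$, and
therefore
\[
\mathcal R\ \supset\ \kappa(E)_*(J)=e^{-\delta}\,\ch(E)_*(e^{-\delta'}J)
=e^{-\delta}\mu(H^*(A)).
\]
The algebra $\mathcal R$ is graded, and
$[e^{-\delta}\mu([\mathrm{pt}])]_2=-\delta$ by \eqref{mu0}. So $\mathcal R$
contains $\delta$, and hence contains $\mu(H^*(A))$. Lemma \ref{generators}(1)
completes the proof.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Identify $H^*(K)$ with $H^*(Y)$ by Theorem \ref{algebraic}, so that the classes
$\kappa_i(E)$ are algebraic on $Y\times Y$. Proposition \ref{image} is a
topological statement, so it holds on $Y$. By Lemma \ref{criterion}, it suffices
to show that the generators $\kappa_i(E)_*(y)$ of $\mathcal R$ are covered. Choose
smooth complete intersections $S\subset W\subset Y$ of very ample divisors, with
$\dim S=2$ and $\dim W=3$.

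By the weak Lefschetz theorem, the Gysin map $H^*(S)\to H^*(Y)$ is surjective in
degrees $\ge4n-2$. Since $B(S)$ holds, all classes of these degrees are covered. A
generator $\kappa_i(E)_*(y)$ has the parity of $y$, so all generators of even
degree are covered. Since $H^1(Y)=0$ and $k_0>2$, the generators of degree two
span $H^2(Y)$. Thus all classes in $H^{\le2}(Y)$ are covered.

The restriction $H^k(Y)\to H^k(W)$ is algebraic, and it is bijective for $k\le2$.
By Lemma \ref{criterion}, $W$ satisfies the LSC in degrees $\le2$. Degree $3$ is
its middle degree, so $B(W)$ holds.

Finally, the Gysin map $H^3(W)\to H^{4n-3}(Y)$ is surjective, again by the weak
Lefschetz theorem. So all classes of degree $4n-3$ are covered, and hence so are
the remaining generators. Every class in $H^k(Y)$ with $k<k_0$ is therefore
covered, and $Y$ satisfies the LSC in all degrees $k<k_0=2(n+1)(j-1)/j$.
\end{proof}

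\end{document}
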